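\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\setlist[enumerate]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rmod}[1]{\mbox{\rm{Mod}--}{#1}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\pt}{\mathbf 1}

\begin{document}

\title{Strong splitters and absolute bounds for decomposability and categoricity}
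\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that over a countable ring, a class of modules closed under transfinite extensions either consists of direct sums of countable modules, or has $2^\lambda$ non-isomorphic members in every large regular cardinal $\lambda$. For deconstructible classes closed under direct summands, this gives categoricity transfer down to $\aleph_1$, however large the cardinal of deconstructibility. In contrast, we construct a ring $R$ of cardinality at most $2^{\aleph_0}$ such that for every ring $S$ smaller than the first $\omega$-Erd\H os cardinal (for every ring $S$, if there is no such cardinal), the category of all $S$-modules is equivalent to a full subcategory of $R$-modules closed under kernels, colimits and extensions. In particular, each such $S$ is the endomorphism ring of a strong splitter over $R$.
\end{abstract}


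\maketitle

\section{Introduction}

Kaplansky's theorem on projective modules and the decomposition theorems for $\Sigma$-injective and $\Sigma$-pure-injective modules have a common feature: the size of the summands is bounded in terms of the ring alone. The theory of deconstructible classes offers nothing comparable. A deconstructible class consists of the transfinite extensions of its $\kappa$-presented members, where $\kappa$ may be arbitrarily large compared with the ring, and the known structure theorems carry this $\kappa$ in their bounds.

Categoricity is a case in point. Trlifaj \cite{T} proved eventual categoricity for deconstructible classes. \v Saroch and Trlifaj \cite{ST} then obtained the explicit threshold $(2^\kappa)^+$, which establishes Shelah's Categoricity Conjecture for these classes. For abstract elementary classes, a proof of eventual categoricity has since appeared in \cite{O2}, while \cite{O1} shows that the conjectured threshold fails under CH. All these thresholds grow with $\kappa$, or with the L\"owenheim--Skolem number. In \cite{T} and \cite{ST}, categoricity is reduced to the existence of \emph{strong splitters}, the modules $M$ with $\Ext^1_R(M,M^{(I)}) = 0$ for all sets $I$. How large the building blocks of a strong splitter can be is not addressed there. Reduced torsion-free abelian groups of this kind are free over a subring of $\mathbb Q$ by Schultz \cite{Sc}, whereas the weaker condition $\Ext^1_{\mathbb Z}(M,M) = 0$ admits arbitrarily large indecomposable solutions by G\"obel and Shelah \cite{GS}.

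\medskip
In this paper, we ask whether decomposability and categoricity always come with a bound depending only on the ring. The answer changes completely between $\aleph_0$ and $2^{\aleph_0}$.

Our first main result, Theorem \ref{dichotomy}, says that if a module $M$ over a countable ring is not a direct sum of countable modules, then $M$ has $2^\lambda$ non-isomorphic transfinite extensions in each regular cardinal $\lambda > |M|$, none of them a direct sum of smaller modules. So a class closed under transfinite extensions that has a decomposition theorem with some bound has one with Kaplansky's bound $\aleph_0$. No deconstructibility is assumed here. From this we derive Theorem \ref{morley}: over a countable ring, a $\kappa^+$-deconstructible class closed under direct summands and categorical in one cardinal $> \kappa$ is categorical in all uncountable cardinals, including those below $\kappa$.

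\medskip
Our second main result, Theorem \ref{universal}, provides a single ring $R$ with $|R| \leq 2^{\aleph_0}$ and, for each ring $S$ smaller than the first $\omega$-Erd\H os cardinal, an exact embedding of $\rmod S$ into $\rmod R$ which preserves direct sums and is bijective on both $\Hom$ and $\Ext^1$. Thus every deconstructible class of $S$-modules reappears as a deconstructible class of $R$-modules, and $R$ has indecomposable strong splitters of cardinality $\geq |S|$. Since $\omega$-Erd\H os cardinals need not exist, ZFC proves no bound at all for this ring. Under CH, the two main results locate the boundary exactly.

The point of Theorem \ref{universal} is the preservation of $\Ext^1$. Full exact embeddings of large module categories into modules over small rings are well known (see \cite{GT}), but by Theorem \ref{splitters}, no countable ring can serve as $R$ once $\Ext^1$ is to be preserved too.

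\medskip
The deconstruction in Section \ref{Sdec} adapts methods developed for Baer and tilting modules in \cite{EF}, \cite{BET} and \cite{BH}; see \cite{SS} for related results. Section \ref{Suniv} starts from the linearization of homomorphism sets used by Prze\'zdziecki \cite{P}. Its main new ingredient is a vanishing theorem for $\varprojlim^1$, Lemma \ref{limone}. The first $\omega$-Erd\H os cardinal enters through an argument going back to Silver \cite{Si}, much as it does for absolutely indecomposable modules \cite{GS2}. We do not know whether this restriction can be removed.

\section{Preliminaries}

Rings are associative and unital, modules are right modules, and classes of modules are closed under isomorphisms. Given a ring $R$, we put $\rho = |R| + \aleph_0$. We work in ZFC.

\medskip
\subsection{Deconstructible classes}

A module is \emph{$\mathcal C$-filtered} if it is the union of a continuous well-ordered chain of submodules which starts with $0$ and has consecutive factors isomorphic to members of $\mathcal C$. These modules form the class $\Filt(\mathcal C)$; we write $\Filt(M)$ when $\mathcal C = \{M\}$. A class $\mathcal D$ is \emph{closed under transfinite extensions} if $\mathcal D = \Filt(\mathcal D)$. It is \emph{$\kappa^+$-deconstructible} if $\mathcal D = \Filt(\mathcal C)$ for a set $\mathcal C$ of $\leq\kappa$-presented modules, and \emph{deconstructible} if this holds for some infinite $\kappa$. The direct summands of direct sums of copies of $M$ form the class $\Add M$.

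We collect four standard facts. Parts (i)--(iii) are the Eklof Lemma, a consequence of the Hill Lemma, and Shelah's Singular Compactness Theorem, see \cite[6.2, 7.10 and 7.29]{GT} and \cite[IV.3.7]{EM}. Part (iv) is \cite[Theorem 4.2]{W}.

\begin{lemma}\label{tools} Let $R$ be a ring and $\kappa \geq \rho$.
\begin{enumerate}
\item If $\Ext^1_R(C,N) = 0$ for all $C \in \mathcal C$, then $\Ext^1_R(M,N) = 0$ for all $M \in \Filt(\mathcal C)$.
\item If $|M| \leq \kappa$ and $N \in \Filt(M)$, then each subset of $N$ of cardinality $\leq \kappa$ lies in a submodule $K \in \Filt(M)$ with $|K| \leq \kappa$.
\item Let $\mathcal C$ be a set of countably presented modules, $\lambda$ a singular cardinal, and $M$ a $\lambda$-generated module. Suppose that for each regular uncountable $\mu < \lambda$ there is a set of $<\mu$-generated $\mathcal C$-filtered submodules of $M$ which contains $0$, is closed under unions of chains of length $< \mu$, and has a member containing any given subset of $M$ of cardinality $< \mu$. Then $M$ is $\mathcal C$-filtered.
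\item Direct sums of modules of cardinality $\leq \kappa$ form a class closed under direct summands.
\end{enumerate}
\end{lemma}

Let $\lambda > \rho$ be regular. A \emph{$\lambda$-filtration} of $M$ is a continuous chain $(M_\alpha \mid \alpha < \lambda)$ of submodules of cardinality $< \lambda$ with union $M$. Two $\lambda$-filtrations of the same module agree on a club.

\medskip
\subsection{Functors and purity}\label{functors}

Let $\mathcal U$ be a small preadditive category. Let $R_{\mathcal U}$ be the ring obtained by adjoining a unit to $\bigoplus_{U,V} \mathcal U(U,V)$. Sending a contravariant additive functor $E \colon \mathcal U \to \mathrm{Ab}$ to $\bigoplus_U E(U)$ gives a fully faithful exact functor into $\rmod{R_{\mathcal U}}$ which preserves direct sums. Its essential image consists of the modules in which every element is fixed by a finite sum of distinct identity arrows. This class is closed under extensions.

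In particular, let $\mathcal U$ be a skeleton of the category of finitely presented $R$-modules. Then $H(M) = \bigoplus_U \Hom_R(U,M)$ defines a fully faithful functor $H \colon \rmod R \to \rmod{R_{\mathcal U}}$. It preserves direct sums and direct limits, and takes pure-projective modules to projective ones. It also preserves pure embeddings, since these are the direct limits of split ones.

A module $M$ has \emph{pure projective dimension $\leq 1$} if there is a pure exact sequence $0 \to F \to G \to M \to 0$ with $F$ and $G$ pure-projective. By Schanuel's Lemma, we may then take $|G| \leq |M| + \rho$. By a theorem of Gruson and Jensen \cite{GJ}, \emph{every module over a countable ring has pure projective dimension $\leq 1$.}

\medskip
\subsection{Categoricity}

A class is \emph{$\lambda$-categorical} if, up to isomorphism, it has exactly one member of cardinality $\lambda$. We will use the following link with strong splitters (\cite[Theorem 2.12]{T}, restated as \cite[Lemma 4.4]{ST}).

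\begin{lemma}\label{trlifaj} Let $\mathcal D$ be a deconstructible class and $M \in \mathcal D$. If $\mathcal D$ is categorical in a regular cardinal $\lambda > |M| + \rho$, then $M$ is a strong splitter.
\end{lemma}

\section{Decompositions bounded by the ring}\label{Sdec}

For a homomorphism $\sigma \colon F \to G$, let $\mathcal I_\sigma$ be the class of all modules $N$ such that every homomorphism $F \to N$ factors through $\sigma$. It is closed under finite direct sums and direct summands. We put
$$\Sigma_\sigma = \{ N \mid N^{(I)} \in \mathcal I_\sigma \hbox{ for all sets } I \}.$$
Our first goal is to show that $\Sigma_\sigma$ is closed under pure submodules whenever $F$ and $G$ are pure-projective. The countable case is essentially due to Bazzoni and Herbera \cite{BH}.

\begin{lemma}\label{countable} Let $F$ and $G$ be countably generated free modules, $N \in \Sigma_\sigma$, and $L$ a pure submodule of $N$. Then $L \in \mathcal I_\sigma$.
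\end{lemma}

\begin{proof} After adding the identity of $R^{(\omega)}$ to $\sigma$, we may assume that $F$ and $G$ have bases $(x_i \mid i < \omega)$ and $(y_j \mid j < \omega)$.

We claim that for each $m$ there is $n(m)$ such that every $f \colon F \to N$ vanishing on all $x_i$, $i < n(m)$, equals $g\sigma$ for some $g$ vanishing on all $y_j$, $j < m$. If not, choose for each $n$ a counterexample $f_n$ vanishing on the $x_i$, $i < n$. The $f_n$ are the components of a homomorphism $F \to N^{(\omega)}$, which factors through $\sigma$. Almost all components of the factorization vanish on $y_0,\dots,y_{m-1}$, a contradiction. We may take $0 = n(0) < n(1) < \cdots$.

Given $f \colon F \to L$, we construct $g_m \colon G \to L$ vanishing on the $y_j$, $j < m$, so that each remainder $r_m = f - \sum_{k<m} g_k\sigma$ vanishes on the $x_i$, $i < n(m)$. Once $r_m$ is known, the requirements on $g_m$ are
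$$g_m(y_j) = 0 \quad (j < m), \qquad g_m(\sigma(x_i)) = r_m(x_i) \quad (i < n(m+1)).$$
This is a finite system of linear equations with constants in $L$. By the claim it is solvable in $N$, hence in $L$. Finally, $g = \sum_m g_m$ is well defined and $g\sigma = f$.
\end{proof}

We view homomorphisms of $R$-modules as modules over the ring $T$ of triangular $2 \times 2$ matrices over $R$. If $F$ and $G$ are free, then $\sigma$ has the projective resolution
$$0 \longrightarrow (0 \to F) \longrightarrow (F \overset{=}\to F) \oplus (0 \to G) \longrightarrow \sigma \longrightarrow 0.$$
Hence $N \in \mathcal I_\sigma$ if and only if $\Ext^1_T(\sigma,(0 \to N)) = 0$. Also, $\sigma$ is countably presented when $F$ and $G$ are countably generated. The regular case of the next lemma is the argument of Eklof and Fuchs \cite{EF}.

\begin{lemma}\label{filtered} Let $N$ be a module, and let $\mathcal C$ be a representative set of the homomorphisms $\tau$ between countably generated free modules such that $N \in \Sigma_\tau$. If $F$ and $G$ are free and $N \in \Sigma_\sigma$, then the $T$-module $\sigma$ is $\mathcal C$-filtered.
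\end{lemma}

\begin{proof} Let $X$ and $Y$ be bases of $F$ and $G$. A \emph{subsystem} of $\sigma$ is a restriction $\sigma' \colon R^{(X')} \to R^{(Y')}$ with $X' \subseteq X$ and $Y' \subseteq Y$. Since homomorphisms extend from $R^{(X')}$ to $F$, we have $N \in \Sigma_{\sigma'}$ for each subsystem. We proceed by induction on $\lambda = |X| + |Y|$, the countable case being trivial. For singular $\lambda$, apply Lemma \ref{tools}(iii) over $T$ to the sets of subsystems with $|X'| + |Y'| < \mu$.

Let $\lambda$ be regular and uncountable. Write $\sigma$ as the union of a continuous chain of smaller subsystems, given by $(X_\alpha,Y_\alpha)$, $\alpha < \lambda$. For $\alpha < \beta$, let $\sigma_{\alpha\beta} \colon R^{(X_\beta \setminus X_\alpha)} \to R^{(Y_\beta \setminus Y_\alpha)}$ be the quotient of the $\beta$th subsystem by the $\alpha$th. By the inductive hypothesis, it suffices to show that the set
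$$E = \{ \alpha < \lambda \mid N \notin \Sigma_{\sigma_{\alpha\beta}} \hbox{ for some } \beta > \alpha \}$$
is not stationary. Suppose that it is. For $\alpha \in E$, choose $\beta(\alpha) > \alpha$, a direct sum $N_\alpha$ of copies of $N$, and $f_\alpha \colon R^{(X_{\beta(\alpha)} \setminus X_\alpha)} \to N_\alpha$ not factoring through $\sigma_{\alpha\beta(\alpha)}$. Intersecting $E$ with a club, we may assume that the sets $X_{\beta(\alpha)} \setminus X_\alpha$ are pairwise disjoint. Let $f \colon F \to \bigoplus_{\alpha \in E} N_\alpha$ agree with $f_\alpha$ on $X_{\beta(\alpha)} \setminus X_\alpha$ and vanish on the rest of $X$. Then $f = g\sigma$ for some $g$. For club many $\alpha$, and so for some $\alpha \in E$, we have $g(Y_\alpha) \subseteq \bigoplus_{\gamma \in E \cap \alpha} N_\gamma$. The $\alpha$th component of $g$ then vanishes on $Y_\alpha$, and it induces a factorization of $f_\alpha$ through $\sigma_{\alpha\beta(\alpha)}$, a contradiction.
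\end{proof}

\begin{proposition}\label{pure} If $F$ and $G$ are pure-projective, then $\Sigma_\sigma$ is closed under pure submodules.
\end{proposition}

\begin{proof} It is enough to show that $L \in \mathcal I_\sigma$ whenever $L$ is pure in some $N \in \Sigma_\sigma$, because this then applies to $L^{(I)} \subseteq N^{(I)}$ as well. The functor $H$ from Section \ref{functors} reduces the problem to the case of projective $F$ and $G$. Adding to $\sigma$ direct summands of the form $Q \overset{=}\to Q$ and $0 \to Q'$ does not change $\mathcal I_\sigma$, so we may assume that $F$ and $G$ are free. Now combine Lemmas \ref{filtered} and \ref{countable} with Lemma \ref{tools}(i) over $T$.
\end{proof}

\begin{theorem}\label{splitters} Let $R$ be a ring and $M$ the cokernel of a homomorphism $\sigma$ between pure-projective modules. If $M \in \Sigma_\sigma$, then $M$ is a direct sum of modules of cardinality $\leq \rho$.

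In particular, this conclusion holds for each strong splitter of projective dimension $\leq 1$ or of pure projective dimension $\leq 1$, and hence for all strong splitters over a countable ring.
\end{theorem}

\begin{proof} Let $(M_i \mid i \in I)$ be the directed family of all pure submodules of $M$ of cardinality $\leq \rho$. The summation map $\pi \colon B = \bigoplus_{i \in I} M_i \to M$ is a pure epimorphism. Its kernel $L$ is pure in $B$, and $B$ is pure in $M^{(I)}$. So $L \in \mathcal I_\sigma$ by Proposition \ref{pure}. Lift the projection $G \to M$ to $h \colon G \to B$. Then $h\sigma$ maps $F$ into $L$, so $h\sigma = g\sigma$ for some $g \colon G \to L$. The map $h - g$ induces a section of $\pi$, and Lemma \ref{tools}(iv) applies.

For the second claim, we can choose $\sigma$ monic. Then $\Ext^1_R(M,N) = 0$ implies $N \in \mathcal I_\sigma$.
\end{proof}

We come to our first main theorem. Over a countable ring, it applies to every module.

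\begin{theorem}\label{dichotomy} Let $R$ be a ring and $M$ a module of pure projective dimension $\leq 1$. Then exactly one of the following holds:
\begin{enumerate}
\item Every $\lambda$ that is regular and greater than $|M| + \rho$ is the cardinality of $2^\lambda$ pairwise non-isomorphic modules in $\Filt(M)$ which are not direct sums of modules of cardinality $< \lambda$.
\item Statement {\rm (i)} fails, and $M$ is a direct sum of modules of cardinality $\leq \rho$.
\end{enumerate}
\end{theorem}

\begin{proof} Assume that $M$ is not a direct sum of modules of cardinality $\leq \rho$. We have to prove (i). Put $\kappa = |M| + \rho$, and fix a pure exact sequence $0 \to F \overset{\sigma}\to G \to M \to 0$ with $F$ and $G$ pure-projective of cardinality $\leq \kappa$.

We begin with the construction from \cite{ET}. Let $N_0 = M$. Let $N_\alpha \subseteq N_{\alpha+1}$ be the pushout of $\sigma^{(I_\alpha)}$ along the canonical map $F^{(I_\alpha)} \to N_\alpha$, where $I_\alpha = \Hom_R(F,N_\alpha)$, and take unions at limit steps. Then $N = N_{\kappa^+}$ belongs to $\Filt(M) \cap \mathcal I_\sigma$, and $M$ is pure in $N$. By Theorem \ref{splitters}, $M \notin \Sigma_\sigma$. So $N \notin \Sigma_\sigma$ by Proposition \ref{pure}.

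Let $\nu$ be the least cardinal with $N^{(\nu)} \notin \mathcal I_\sigma$. It is infinite, and $\nu \leq \kappa$ since $|F| \leq \kappa$. Choose $f \colon F \to N^{(\nu)}$ not factoring through $\sigma$. For $J \subseteq \nu$, let $\pi_J$ denote the projection onto the coordinates in $J$. For each ordinal $j < \nu$ there is $g_j \colon G \to N^{(j)}$ with $\pi_j f = g_j\sigma$. By Lemma \ref{tools}(ii), there is a submodule $K \in \Filt(M)$ of $N$ with $|K| \leq \kappa$ such that $f$ and all the $g_j$ take values in $K^{(\nu)}$. From now on, we regard them as maps into $K^{(\nu)}$.

Let $\lambda > \kappa$ be regular, and let $E$ be a subset of the stationary set $\{ \delta < \lambda \mid \cf\delta = \cf\nu \}$. For each $\delta \in E$, fix a non-decreasing cofinal map $c_\delta \colon \nu \to \delta$. Let $\iota_\delta \colon K^{(\nu)} \to K^{(\delta \times \nu)}$ send the $i$th copy of $K$ identically onto the copy indexed by $(c_\delta(i),i)$. For $\alpha \leq \lambda$, let $D_\alpha$ be the quotient of
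$$K^{(\alpha \times \nu)} \oplus \bigoplus_{\delta \in E \cap \alpha} G_\delta, \qquad G_\delta = G,$$
obtained by identifying $\sigma(x) \in G_\delta$ with $\iota_\delta f(x)$ for all $x \in F$ and $\delta \in E \cap \alpha$. As $\sigma$ is monic, there are compatible exact sequences $0 \to K^{(\alpha \times \nu)} \to D_\alpha \to M^{(E \cap \alpha)} \to 0$. Thus $D^E = D_\lambda$ is a member of $\Filt(M)$ of cardinality $\lambda$, with the $\lambda$-filtration $(D_\alpha \mid \alpha < \lambda)$.

We claim that $D_\alpha$ is a direct summand of $D^E$ if and only if $\alpha \notin E$.

Let $\alpha \notin E$. For $\delta \in E$ above $\alpha$, the set $j(\delta) = \{ i < \nu \mid c_\delta(i) < \alpha \}$ is an ordinal $< \nu$. Take the projection of $K^{(\lambda \times \nu)}$ onto $K^{(\alpha \times \nu)}$, the canonical map $G_\delta \to D_\alpha$ for $\delta < \alpha$, and the map $\iota_\delta g_{j(\delta)}$ on $G_\delta$ for $\delta > \alpha$. These maps respect the identifications, so they define a retraction of $D^E$ onto $D_\alpha$.

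Let $\alpha \in E$, and let $p \colon K^{(\alpha \times \nu)} \to K^{(\nu)}$ be the coordinate projection with $p\iota_\alpha = 1$. For $\delta \in E \cap \alpha$, we have $p\iota_\delta = \pi_J$, where $J = \{ i \mid c_\delta(i) = c_\alpha(i) \}$. This set is contained in the ordinal $j = \{ i \mid c_\alpha(i) < \delta \} < \nu$, so $p\iota_\delta f = \pi_J g_j \sigma$. Hence $p$ extends to $D_\alpha$. If $D_\alpha$ were a direct summand, then $p$ would extend to $D^E$, and the induced map on $G_\alpha$ would factor $p\iota_\alpha f = f$ through $\sigma$. This proves the claim.

It follows that $D^E \cong D^{E'}$ only if $E$ and $E'$ agree on a club. A direct sum of modules of cardinality $< \lambda$ which has cardinality $\lambda$ has a $\lambda$-filtration by direct summands, so $D^E$ is not such a sum when $E$ is stationary. By Solovay's theorem, $\{ \delta < \lambda \mid \cf\delta = \cf\nu \}$ splits into $\lambda$ disjoint stationary sets. Their non-empty unions give the required $2^\lambda$ modules.
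\end{proof}

\begin{corollary}\label{kaplansky} Let $R$ be a countable ring and $\mathcal D$ a class closed under transfinite extensions. Then either all modules in $\mathcal D$ are direct sums of countable modules, or $\mathcal D$ has $2^\lambda$ non-isomorphic members in each sufficiently large regular cardinal $\lambda$.

The first alternative holds whenever there is a cardinal $\kappa$ such that all modules in $\mathcal D$ are direct sums of modules of cardinality $\leq \kappa$.\qed
\end{corollary}

\section{Morley's theorem for deconstructible classes over countable rings}\label{Smorley}

In this section we show that over a countable ring, the threshold $(2^\kappa)^+$ of \cite[Theorem 4.1]{ST} can be replaced in the conclusion by $\aleph_1$.

\begin{theorem}\label{morley} Let $R$ be a countable ring, and let $\mathcal D \neq \{0\}$ be a class closed under transfinite extensions and direct summands. The following are equivalent:
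\begin{enumerate}
\item $\mathcal D$ is $\kappa^+$-deconstructible and $\lambda$-categorical for some infinite cardinals $\kappa < \lambda$.
\item $\mathcal D$ is categorical in arbitrarily large cardinals.
\item $\mathcal D$ is categorical in every uncountable cardinal.
\item $\mathcal D = \Add P$ for a countable strong splitter $P$, and $\mathcal D = \Add C$ for each non-zero $C \in \mathcal D$.
\end{enumerate}
\end{theorem}

There may be $2^{\aleph_0}$ isomorphism types of countable modules in $\mathcal D$, so none of them need be repeated in a module of cardinality $\aleph_1$. This is dealt with by the following analogue of Bass' theorem on big projective modules \cite{Ba}.

\begin{lemma}\label{big} Let $P$ be a countable module and $\lambda$ an uncountable cardinal. For each $i < \lambda$, let $C_i$ be a direct summand of $P^{(\omega)}$ such that $P$ is isomorphic to a direct summand of $C_i^{(\omega)}$. Then $\bigoplus_{i < \lambda} C_i \cong P^{(\lambda)}$.
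\end{lemma}

\begin{proof} Write $C_J = \bigoplus_{i \in J} C_i$. Let $J \subseteq \lambda$ be uncountable and $X \subseteq P$ finite. For each $i \in J$ there are endomorphisms $e_{i1},\dots,e_{in_i}$ of $P$, each factoring through $C_i$, whose sum is the identity on $X$. There are only countably many possibilities for the sequence of their restrictions to $X$. So one such sequence, of length $n$ say, occurs for distinct $i_1,\dots,i_n \in J$. Then $\sum_{k=1}^n e_{i_kk}$ is the identity on $X$ and factors through $C_{\{i_1,\dots,i_n\}}$.

Let $P = \{ x_m \mid m < \omega \}$ and $r_0 = 1_P$. By the above, we can recursively choose pairwise disjoint finite sets $J_m \subseteq J$ and maps $f_m \colon P \to C_{J_m}$, $g_m \colon C_{J_m} \to P$ such that $r_{m+1} = r_m - g_mf_mr_m$ vanishes on $x_0,\dots,x_m$. The maps $f_mr_m$ are then the components of a homomorphism $P \to \bigoplus_m C_{J_m}$, and the $g_m$ define its left inverse. So $P$ is isomorphic to a direct summand of $C_J$.

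Splitting $\lambda$ into $\lambda$ uncountable sets, we see that $C = \bigoplus_{i<\lambda} C_i$ has a direct summand isomorphic to $P^{(\lambda)}$, whence $C \cong C \oplus P^{(\lambda)}$. Since $C$ is isomorphic to a direct summand of $P^{(\lambda)}$, Eilenberg's trick gives $C \oplus P^{(\lambda)} \cong P^{(\lambda)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morley}] If $\mathcal D$ is $\lambda$-categorical and $A, D \in \mathcal D$ have cardinality $\leq \lambda$, with $A \neq 0$, then
$$D \oplus A^{(\lambda)} \cong A^{(\lambda)}. \eqno{(*)}$$

Clearly (iii) implies (ii). If (ii) holds, then $(*)$ gives $\mathcal D = \Add A$ for any non-zero $A \in \mathcal D$. By Lemma \ref{tools}(iv), $\mathcal D$ is $\kappa^+$-deconstructible for $\kappa = |A| + \aleph_0$, and (i) follows.

Assume (i). Apply $(*)$ with $|A| \leq \kappa$. By Lemma \ref{tools}(iv), each member of $\mathcal D$ of cardinality $\kappa^+$ is a direct sum of modules of cardinality $\leq \kappa$. By Theorem \ref{dichotomy}, each member of cardinality $\leq \kappa$ is therefore a direct sum of countable modules. In particular, $\mathcal D$ contains a countable module $P \neq 0$.

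By $(*)$ with $A = P$, all members of $\mathcal D$ of cardinality $\leq \lambda$ lie in $\Add P$, so they are direct sums of countable members. Again by $(*)$, each countable $0 \neq C \in \mathcal D$ satisfies $\Add C = \Add P$. So $\mathcal D$ is $\aleph_1$-categorical by Lemma \ref{big}, and $P$ is a strong splitter by Lemma \ref{trlifaj}. Thus $\Ext^1_R$ vanishes on $\Add P$, and induction on the length shows that a filtration with factors in $\Add P$ splits into the direct sum of its factors. As $\mathcal D$ is $\kappa^+$-deconstructible, $\mathcal D = \Add P$. Every non-zero member has a non-zero countable direct summand, and (iv) follows.

Finally, (iv) implies (iii) by Lemmas \ref{tools}(iv) and \ref{big}.
\end{proof}

\begin{remark} Closure under direct summands cannot be omitted. Let $A$ and $B$ be the two simple modules over $\mathbb F_2 \times \mathbb F_2$, and let $\kappa$ be infinite. Then $\Filt(A^{(\kappa)} \oplus B)$ is categorical exactly in the cardinals $> \kappa$.
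\end{remark}

\section{A ring universal for extensions}\label{Suniv}

The relation $\lambda \to (\omega)^{<\omega}$ means that for each $c \colon [\lambda]^{<\omega} \to 2$ there is an infinite $H \subseteq \lambda$ such that $c$ is constant on $[H]^n$ for every $n$. The least such $\lambda$ is the \emph{first $\omega$-Erd\H os cardinal} $\kappa(\omega)$. It is inaccessible, see \cite[\S 17]{J}. If it does not exist, we put $\kappa(\omega) = \infty$.

We call a functor between module categories an \emph{$\Ext$-embedding} if it is fully faithful and exact, preserves direct sums, and has essential image closed under extensions. Such a functor induces isomorphisms on $\Ext^1$, and $\Ext$-embeddings compose. This section is devoted to our second main theorem.

\begin{theorem}\label{universal} There is a ring $R$ with $|R| \leq 2^{\aleph_0}$ such that every ring $S$ with $|S| < \kappa(\omega)$ admits an $\Ext$-embedding $\Phi \colon \rmod S \to \rmod R$. Moreover, $|\Phi(Z)| \geq |S|$ for each $S$-module $Z \neq 0$.
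\end{theorem}

Fix a countable relational language with infinitely many symbols of each positive arity. All structures below are in this language, and may be empty. A \emph{homomorphism} is a map preserving all the relations.

Let $\theta \in \{\aleph_0,\aleph_1\}$, and let $\Lambda$ be a structure. We denote by $\mathcal P$ the directed set of all subsets of $\Lambda$ of cardinality $\leq \theta$, viewed as induced substructures. For $X \in \mathcal P$, let $T_X$ be the set of all homomorphisms $X \to \Lambda$ other than the inclusion.

\begin{definition}\label{ranked} We say that $\Lambda$ is \emph{$\theta$-ranked} if one can assign an ordinal $r(h)$ to each $h \in \bigcup_{X \in \mathcal P} T_X$ so that:
\begin{enumerate}
\item If $h'$ extends $h$, then $r(h') \leq r(h)$.
\item For each $h \in T_X$ there is $Y \in \mathcal P$ containing $X$ such that $r(h') < r(h)$ for all $h' \in T_Y$ extending $h$. We then say that $Y$ \emph{lowers} $h$.
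\item If $\theta = \aleph_0$, then $r$ is identically zero.
\end{enumerate}
\end{definition}

By (i), if $Y$ lowers $h$, then so does every larger member of $\mathcal P$. Hence any countably many elements of $T_X$ are lowered by a single $Y$.

\begin{lemma}\label{expansion} Let $S$ be a set with finitely many given relations. It can be expanded to an $\aleph_0$-ranked structure if $|S| \leq 2^{2^{\aleph_0}}$, and to an $\aleph_1$-ranked structure if $|S| < \kappa(\omega)$.
\end{lemma}

\begin{proof} In the first case, choose $Q \subseteq S$ with $|Q| = \min(|S|,2^{\aleph_0})$, countably many subsets of $Q$ separating its points, and a relation $\varepsilon \subseteq Q \times S$ such that the sets $\{ q \mid q \mathrel{\varepsilon} s \}$, $s \in S$, are pairwise distinct. Add all these relations and their complements. Every homomorphism $h \colon X \to \Lambda$ is then the identity on $X \cap Q$. If $h(s) \neq s$, choose $q \in Q$ related to exactly one of $s$ and $h(s)$. Then $h$ has no extension to $X \cup \{q\}$. So $r = 0$ works.

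In the second case, choose a well-ordering of $S$ and a colouring $c \colon [S]^{<\omega} \to 2$ without infinite homogeneous sets. Let $\Lambda$ carry all relations that are first-order definable from the given ones, the well-ordering, and the restrictions of $c$ to the sets $[S]^n$. The homomorphisms $X \to \Lambda$ are then the partial elementary maps with domain $X$.

Put $T^0 = \bigcup_X T_X$. Let $T^{\alpha+1}$ consist of those $h \in T^\alpha$ that have an extension in $T^\alpha \cap T_Y$ for each $Y \in \mathcal P$ containing the domain of $h$, and take intersections at limit steps. By induction, $T^\alpha$ contains each restriction of any of its elements that is not an inclusion. If $T^\alpha$ is eventually empty, we define $r(h)$ by $h \in T^{r(h)} \setminus T^{r(h)+1}$, and we are done.

Otherwise, $T^\alpha = T^{\alpha+1} \neq \varnothing$ for some $\alpha$. We can then build a chain $h_0 \subseteq h_1 \subseteq \cdots$ in $T^\alpha$ such that the domain of $h_{n+1}$ is an elementary substructure containing the range of $h_n$. Its union is an elementary embedding $h \colon X \to X$, other than the identity, of some $X \prec \Lambda$. Let $x_0$ be the least point moved by $h$, and put $x_{n+1} = h(x_n)$. Then $x_0 < x_1 < \cdots$. For each formula $\varphi$, the statement
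$$(\forall \bar p < x_i) \ \bigl( \varphi(\bar p,x_i,\dots,x_{i+m}) \leftrightarrow \varphi(\bar p,x_{i+1},\dots,x_{i+m+1}) \bigr)$$
holds in $X$ for $i = 0$, because $h$ fixes each such $\bar p$. Applying $h$ repeatedly, we obtain it for all $i$. So the colour of $\{x_{n_1},\dots,x_{n_k}\}$, where $n_1 < \dots < n_k$, does not change when a final segment of the indices is increased by $1$. Every $k$-element set of indices is obtained from $\{0,\dots,k-1\}$ by such moves. Thus $\{ x_n \mid n < \omega \}$ is homogeneous for $c$, a contradiction.
\end{proof}

For an abelian group $Z$, the groups $Z^{(\Hom(X,\Lambda))}$, $X \in \mathcal P$, form an inverse system $\mathbb S(Z)$, with maps induced by restriction of homomorphisms. The next lemma is the core of the proof. Its limit step is the reason for admitting sets of cardinality $\aleph_1$.

\begin{lemma}\label{limone} Let $\Lambda$ be $\theta$-ranked and $Z$ an abelian group.
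\begin{enumerate}
\item The map $Z \to \varprojlim \mathbb S(Z)$ given by the inclusions $X \subseteq \Lambda$ is an isomorphism.
\item Every short exact sequence $0 \to \mathbb S(Z) \to \mathbb B \to \mathbb C \to 0$ of inverse systems over $\mathcal P$ remains exact after passing to the limit.
\end{enumerate}
\end{lemma}

\begin{proof} Lifting a thread of $\mathbb C$ to elements $b_X$ of $\mathbb B$, we obtain elements $d_{XY} = b_X - b_Y \res X$ of $\mathbb S(Z)$, for $X \subseteq Y$. They form a \emph{cocycle}, that is, $d_{XW} = d_{XY} + d_{YW} \res X$ whenever $X \subseteq Y \subseteq W$. For (ii), it suffices to show that each cocycle is a \emph{coboundary}, that is, of the form $d_{XY} = z_X - z_Y \res X$.

The inclusions span a constant subsystem of $\mathbb S(Z)$, which is split off by summing the coefficients. Its limit is $Z$, and its cocycles are coboundaries: take $z_X = -d_{\varnothing X}$. So it remains to show that the quotient system has limit zero and that its cocycles are coboundaries. The quotient consists of the groups $Z^{(T_X)}$, with the maps
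$$(z \res X)(h) = \sum_{h' \in T_Y,\ h' \supseteq h} z(h') \qquad (z \in Z^{(T_Y)},\ h \in T_X).$$

If $(z_X)$ is a non-zero thread, choose $X$ and $h \in T_X$ with $z_X(h) \neq 0$ and $r(h)$ least possible. Taking a $Y$ that lowers $h$, we get $z_X(h) = (z_Y \res X)(h) = 0$. This contradiction proves (i).

Let $(d_{XY})$ be a cocycle. We define $z_X(h) \in Z$ by recursion on $r(h)$, so that for every $\alpha$:
\begin{itemize}
\item[$(a_\alpha)$] For each $X$, the set $A^\alpha_X = \{ h \in T_X \mid r(h) < \alpha,\ z_X(h) \neq 0 \}$ is finite.
\item[$(b_\alpha)$] For all $X \subseteq Y$ and $h \in T_X$ with $r(h) < \alpha$,
$$z_X(h) = d_{XY}(h) + \sum_{h' \in T_Y,\ h' \supseteq h} z_Y(h'). \eqno{(\dagger)}$$
\end{itemize}
Once $\alpha$ exceeds all values of $r$, this says that the cocycle is a coboundary. Denote the right-hand side of $(\dagger)$ by $s_Y(h)$. We will use twice the following consequence of the cocycle identity: if $X \subseteq Y \subseteq W$, all the sums involved are finite, and $z_Y(h') = s_W(h')$ for all $h' \in T_Y$ extending $h$, then $s_Y(h) = s_W(h)$.

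\smallskip
\emph{The successor step.} Let $h \in T_X$ and $r(h) = \alpha$. Put $z_X(h) = s_Y(h)$, where $Y$ lowers $h$. The sum is finite by $(a_\alpha)$. By $(b_\alpha)$ and the observation above, the value does not change when $Y$ is enlarged, so it does not depend on $Y$.

Given countably many $h \in T_X$ of rank $\alpha$, choose $Y$ lowering all of them. Such an $h$ can satisfy $z_X(h) \neq 0$ only if it lies in $\supp d_{XY}$ or is a restriction of an element of $A^\alpha_Y$. Both sets are finite, and $(a_{\alpha+1})$ follows.

To verify $(b_{\alpha+1})$, let $r(h) = \alpha$, let $Y \supseteq X$ be arbitrary, and choose $W \supseteq Y$ lowering $h$. Let $h' \in T_Y$ extend $h$. If $r(h') < \alpha$, then $z_Y(h') = s_W(h')$ by $(b_\alpha)$. If $r(h') = \alpha$, the same holds by definition, since $W$ lowers $h'$. Hence $s_Y(h) = s_W(h) = z_X(h)$.

\smallskip
\emph{The limit step.} This is needed only for $\theta = \aleph_1$. Condition $(b_\alpha)$ is inherited from the earlier stages, and so is $(a_\alpha)$ when $\cf\alpha > \omega$. Let $\cf\alpha = \omega$, and write $A_X$ for $A^\alpha_X$. All these sets are countable. Suppose that some $A_X$ is infinite.

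Choose an increasing chain $(X_\xi \mid \xi < \omega_1)$ in $\mathcal P$ such that $X_0 = X$ and $X_{\xi+1}$ lowers all elements of $A_{X_\xi}$. Its union $Y$ belongs to $\mathcal P$. By $(\dagger)$, each element of $A_X \setminus \supp d_{XY}$ has an extension in $A_Y$. So the set $B = \{ h \in A_Y \mid h \res X \in A_X \}$ is infinite.

Since $A_Y$ is countable, there is $\xi_0 < \omega_1$ such that its elements have pairwise distinct restrictions to $X_{\xi_0}$. Let $\xi \geq \xi_0$ and $h \in B$. Then $h \res X_\xi$ extends $h \res X$, so it belongs to $T_{X_\xi}$ and has rank $< \alpha$. Its only extension in $A_Y$ is $h$. Thus $(\dagger)$ reads
$$z_{X_\xi}(h \res X_\xi) = d_{X_\xi Y}(h \res X_\xi) + z_Y(h),$$
and therefore $h \res X_\xi \in A_{X_\xi} \cup \supp d_{X_\xi Y}$.

There is $n < \omega$ such that $|\supp d_{X_\xi Y}| = n$ for uncountably many $\xi \geq \xi_0$. Fix $n+1$ elements of $B$. For each of these $\xi$, one of the fixed elements restricts to a member of $A_{X_\xi}$. So there are $h \in B$ and $\xi_1 < \xi_2 < \cdots$ with $h \res X_{\xi_k} \in A_{X_{\xi_k}}$ for all $k \geq 1$. By the choice of the chain, the ordinals $r(h \res X_{\xi_k})$ decrease strictly, which is impossible.
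\end{proof}

\begin{proposition}\label{embedding} For each $\theta \in \{\aleph_0,\aleph_1\}$ there is a ring $R_\theta$ with $|R_\theta| \leq 2^\theta$ that has the following property. Let $S$ be a ring which, together with the graphs of its addition and multiplication and the predicate $\{1\}$, can be expanded to a $\theta$-ranked structure $\Lambda$. Then there is an $\Ext$-embedding $\Phi \colon \rmod S \to \rmod{R_\theta}$ such that $\Phi(Z)$ contains a copy of the group $Z^{(S)}$ for each $Z$.
\end{proposition}

\begin{proof} Let $\mathcal C$ be the category of all structures of cardinality $\leq \theta$ and their homomorphisms. It has a skeleton with $2^\theta$ arrows. By a \emph{presheaf} we mean a contravariant functor $\mathcal C \to \mathrm{Ab}$.

We first embed abelian groups into presheaves. For a group $Z$, let $F(Z)$ be the presheaf $A \mapsto Z^{(\Hom(A,\Lambda))}$. The functor $F$ is exact and preserves direct sums. For $A \in \mathcal C$, the set $\Hom(A,\Lambda)$ is the directed union of the sets $\Hom(A,X)$, $X \in \mathcal P$. By the Yoneda Lemma, $F$ therefore has the right adjoint
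$$U(E) = \varprojlim_{X \in \mathcal P} E(X).$$
By Lemma \ref{limone}(i), the unit $Z \to UF(Z)$ is an isomorphism, so $F$ is fully faithful. Let $0 \to F(Z') \to E \to F(Z'') \to 0$ be exact. By Lemma \ref{limone}(ii), it stays exact under $U$, and hence under $FU$. The counit is an isomorphism at both ends, so $E \cong FU(E)$. Thus the essential image of $F$ is closed under extensions.

Next we encode the action of $S$. Let $\pt$ be the one-point structure with all relations empty, and let $\sqcup$ denote disjoint union. Three fixed symbols of the language are reserved for addition, multiplication and the unit. Let $B_+$ and $B_\times$ be the structures on $\{1,2,3\}$ in which $(1,2,3)$ satisfies the symbol for addition and for multiplication, respectively, and no other relation holds. Let $B_1$ be the structure on $\{1\}$ in which only the unit predicate holds. For each of these structures, let $p_j$ be the map from $\pt$ with value $j$. Put $q = (p_2,p_1) \colon \pt \sqcup \pt \to B_\times$.

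Let $\mathcal M$ be the category of pairs $(E,a)$, where $E$ is a presheaf and $a$ is a natural transformation with components $a_A \colon E(A \sqcup \pt) \to E(A)$, subject to the identities
\begin{align*}
a_\varnothing E(p_3) &= a_\varnothing E(p_1) + a_\varnothing E(p_2) && \hbox{on } E(B_+),\\
a_\varnothing E(p_3) &= a_\varnothing\, a_{\pt}\, E(q) && \hbox{on } E(B_\times),\\
a_\varnothing E(p_1) &= E(\varnothing \to B_1) && \hbox{on } E(B_1).
\end{align*}
The category $\mathcal M$ does not depend on $S$ or $\Lambda$. It is equivalent to the category of contravariant additive functors on a preadditive category $\mathcal U$ with at most $2^\theta$ arrows: linearize a skeleton of $\mathcal C$, adjoin an arrow for each $a_A$, and impose naturality and the three identities. We put $R_\theta = R_{\mathcal U}$. By Section \ref{functors}, it suffices to embed $\rmod S$ into $\mathcal M$.

Since $\Hom(A \sqcup \pt,\Lambda) = \Hom(A,\Lambda) \times S$, the presheaf $F(Z)(- \sqcup \pt)$ is $F(Z^{(S)})$, naturally in $Z$. As $F$ is fully faithful, natural transformations $a$ on $E = F(Z)$ correspond bijectively to homomorphisms $Z^{(S)} \to Z$, that is, to families of endomorphisms $z \mapsto z \cdot s$, $s \in S$, of the group $Z$. The homomorphisms from $B_+$, $B_\times$ and $B_1$ to $\Lambda$ are the triples $(s,t,s+t)$, the triples $(s,t,st)$, and the element $1$. So the three identities say exactly that
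$$z \cdot (s+t) = z \cdot s + z \cdot t, \qquad z \cdot (st) = (z \cdot s) \cdot t, \qquad z \cdot 1 = z.$$
Hence the objects of $\mathcal M$ with underlying presheaf $F(Z)$ correspond to the $S$-module structures on $Z$, and $F(f)$ is a morphism of $\mathcal M$ if and only if $f$ is $S$-linear. This defines a fully faithful exact functor $\Phi \colon \rmod S \to \mathcal M$ preserving direct sums. Its essential image consists of all pairs whose underlying presheaf is in the essential image of $F$, so it is closed under extensions. Finally, $F(Z)(\pt) = Z^{(S)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}] Put $R = R_{\aleph_0}$. By Lemma \ref{expansion} and Proposition \ref{embedding}, there is an $\Ext$-embedding of $\rmod S$ into $\rmod{R_{\aleph_1}}$. Since $|R_{\aleph_1}| \leq 2^{\aleph_1} \leq 2^{2^{\aleph_0}}$, the same two results give an $\Ext$-embedding of $\rmod{R_{\aleph_1}}$ into $\rmod R$. The composition has the required properties.
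\end{proof}

\begin{corollary}\label{consequences} Let $R$ be the ring from Theorem \ref{universal}.
\begin{enumerate}
\item If $|S| < \kappa(\omega)$, then $S$ is the endomorphism ring of a strong splitter over $R$, and every deconstructible class of $S$-modules is equivalent, as an exact category, to a deconstructible class of $R$-modules.
\item For every infinite $\lambda < \kappa(\omega)$, there is an indecomposable strong splitter $M$ over $R$ with $|M| \geq \lambda$ such that $\Filt(M)$ is closed under direct summands and direct limits, is categorical in all cardinals $> |M|$, and has no non-zero member of cardinality $< \lambda$.
\end{enumerate}
\end{corollary}

\begin{proof} (i) The module $M = \Phi(S)$ has endomorphism ring $S$, and $\Ext^1_R(M,M^{(I)}) \cong \Ext^1_S(S,S^{(I)}) = 0$. The functor $\Phi$ preserves direct limits, and its essential image is closed under extensions. By induction on the length of a filtration, the essential image of $\Filt(\mathcal C)$ is $\Filt(\Phi(\mathcal C))$ for each set $\mathcal C$ of $S$-modules.

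(ii) Take for $S$ a field of cardinality $\lambda$. Then $\Filt(M)$ is the essential image of $\Phi$, and it consists of the direct sums of copies of $M = \Phi(S)$.
\end{proof}

\begin{remark} If there is no $\omega$-Erd\H os cardinal, then Corollary \ref{consequences}(ii) shows that over $R$, the conclusions of Corollary \ref{kaplansky} and Theorem \ref{morley} fail with any cardinal in place of $\aleph_0$. By Theorem \ref{splitters}, no countable ring has the property stated in Theorem \ref{universal}. So under CH, the cardinality of $R$ is the least possible.

Two questions are left open. Does Theorem \ref{universal} hold in ZFC for all rings $S$? Can $R$ be chosen of cardinality $\aleph_1$ when CH fails?
\end{remark}

\end{document}
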